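\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}{Assumption}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\uno[1]{\mathbf{1}_{\{#1\}}}

\title{Periodic solutions and convergence to equilibrium for a McKean-Vlasov equation with reset jumps and gap junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the McKean-Vlasov equation with jumps that describes a large network of neurons with spiking rate $x^n$ and gap junctions of strength $\lambda$. Fournier and L\"ocherbach proved convergence to the non-trivial invariant measure for $\lambda=0$, and expected it for $\lambda>0$. We show that it fails. If $n$ is large and $Cn^{-2}\le\lambda\le(1-\eta)n$, a non-constant periodic solution attracts every non-trivial solution started in $[0,0.95]$. This window is sharp, up to the constant at its lower end. All non-trivial compactly supported solutions converge if $\lambda\ge(1+\eta)n$, and those started in $[0,0.1]$ converge if $\lambda\le cn^{-2}$. For each $n\ge2$, we also obtain global convergence for small and for large $\lambda$.
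\end{abstract}

\section{Introduction}

Our purpose is to decide whether the solutions of the McKean-Vlasov equation
\begin{equation}\label{FL}
dX_t=\big(\lambda(\E[X_t]-X_t)+\E[X_t^n]\big)dt-\int_{\R_+}X_{t-}\uno{v\le X_{t-}^n}\,d\pi(t,v)
\end{equation}
converge to equilibrium. Here $\pi$ is a Poisson measure on $\R_+^2$ with Lebesgue intensity. The equation is the mean field limit of the network of $N$ neurons introduced by De Masi et al.\ (2015). A neuron with potential $x$ spikes at rate $x^n$. It is then reset to $0$, and every other neuron gains $1/N$. Between the spikes, gap junctions pull each potential towards the mean at rate $\lambda$.

On bounded time intervals, McKean-Vlasov equations with jumps are well understood. Graham (1992) treats Lipschitz coefficients. Erny (2022) proves well-posedness and propagation of chaos for a class of locally Lipschitz coefficients, with reset jumps as the motivating example. The rate of convergence obtained there deteriorates with the time horizon. Whether such an approximation can hold for all times depends on the long time behaviour of the limit equation, which is much less understood.

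For \eqref{FL}, and for more general convex rates, Fournier and L\"ocherbach (2016) prove well-posedness and propagation of chaos. They show that there are exactly two invariant measures, $\delta_0$ and a non-trivial one $\mu_*$. They expect every reasonable non-trivial solution to converge to $\mu_*$, and the rates they propose as a model are the large powers. They prove this convergence for $\lambda=0$ and regular initial data; see also Drogoul and Veltz (2021). For $\lambda>0$ they only exclude convergence to $\delta_0$. Numerical evidence of oscillations with gap junctions was given by Drogoul and Veltz (2017) and Via (2017).

More is known when the gap junctions are replaced by a fixed drift. Cormier, Tanr\'e and Veltz (2020) prove convergence for weak interactions, and L\"ocherbach and Monmarch\'e (2022) do so for saturating rates in a range of parameters. Cormier (2024) gives a criterion for local stability. Cormier, Tanr\'e and Veltz (2021) construct small periodic solutions near a Hopf point, under spectral assumptions. To our knowledge, for \eqref{FL} with $n\ge 2$ and $\lambda>0$, neither convergence nor its failure has been proved for any value of the parameters.

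Our first main result disproves the expected convergence. For large $n$ and
$$C_0n^{-2}\le\lambda\le(1-\eta)n,$$
hence in particular for every fixed $\lambda>0$, there is a periodic solution of large amplitude that attracts all non-trivial solutions started in $[0,0.95]$. The mechanism is a relaxation oscillation. The gap junctions gather the neurons in a cluster, which rare spikes push slowly upwards. When the slope of the spiking rate at the cluster exceeds $\lambda$, almost all the neurons spike in a short burst. This leaves them almost uniformly distributed on $[0,1]$. The gap junctions then stop the activity, and the cycle starts again. We prove that the associated return map is a contraction.

Our second main result gives convergence to $\mu_*$ on both sides of this window. It shows that the upper threshold is $\lambda\sim n$ and that the lower one has order $n^{-2}$. Thus, as $\lambda$ increases, the gap junctions first create oscillations and then destroy them. The result also gives global convergence, for each $n\ge2$, when $\lambda$ is small or large.

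Several tools come from earlier work. The distance in the proof of Lemma~\ref{lip} is adapted from Fournier and L\"ocherbach (2016). Lemma~\ref{cone} combines a concave transport cost, as in Eberle (2016), with a cone condition of the kind used for inertial manifolds (Foias, Sell and Temam, 1988). The last step of Proposition~\ref{trap} is a weighted, perturbed form of the $L^1$ and positivity arguments used for $\lambda=0$ in the papers above. For slow-fast constructions of periodic solutions of McKean-Vlasov diffusions, see Lu\c con and Poquet (2020).

We do not settle the case where both $n$ and $\lambda$ are moderate. Outside the two regimes of global convergence, our results only concern the initial conditions specified in the statements.

\medskip
{\bf Organization.} Section~\ref{secper} contains the statement and the proof of the result on periodic solutions. Section~\ref{secconv} deals with convergence to equilibrium. Two coupling estimates are proved in the Appendix.

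\subsection{Notation}

\begin{itemize}
\item $\mu_t$ is the law of $X_t$. The family $(\mu_t)_t$ is also called a solution.
\item $W_1$ is the Wasserstein distance of order one.
\item For a signed measure $\nu$, $|\nu|$ is its variation measure and $\nu(h)=\int h\,d\nu$.
\item A prime on a function of time is a time derivative. The time index is often omitted.
\item $C$ is an absolute constant that may change at each occurrence. Dependence on a parameter is shown by a subscript.
\end{itemize}

\section{Periodic solutions of the McKean-Vlasov equation}\label{secper}

We work under the following hypothesis throughout the paper.

\begin{assu}\label{hyp}
The exponent $n\ge2$ is real and $\lambda>0$. The law $\mu_0$ has compact support in $\R_+$, and $\mu_0\ne\delta_0$.
\end{assu}

We take $1/\lambda$ as the unit of time. Equation \eqref{FL} becomes
\begin{equation}\label{eq}
dX_t=(a_t-X_t)dt-\int_{\R_+}X_{t-}\uno{v\le f(X_{t-})}\,d\pi(t,v),
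\end{equation}
where
$$\eps=1/\lambda,\qquad f(x)=\eps x^n,\qquad m_t=\E[X_t],\qquad p_t=\E[f(X_t)],\qquad a_t=m_t+p_t .$$
By Jensen's inequality, $p\ge f(m)$. A \emph{characteristic} is a non-negative solution of $x'=a_t-x$. Characteristics do not cross, and the distance between two of them decays like $e^{-t}$. We write $(x_{s,t})_{t\ge s}$ for the characteristic born at $0$ at time $s$, and we set
$$S_{s,t}=\exp\Big(-\int_s^tf(x_{s,u})du\Big).$$

We use the following facts from Fournier and L\"ocherbach (2016, Theorems 4, 8 and 12).
\begin{itemize}
\item Equation \eqref{eq} has a pathwise unique solution that is bounded on bounded time intervals. The functions $a$ and $p$ are continuous and positive.
\item The law $\mu_t$ is the sum of two parts. The first comes from the neurons that have not spiked, and is carried by $[x_{0,t},\infty)$. The second is the image of $p_sS_{s,t}\uno{0<s\le t}ds$ under $s\mapsto x_{s,t}$. Its density $g_t$ on $[0,x_{0,t})$ is given by
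\begin{equation}\label{dens}
g_t(x_{s,t})=\frac{p_s}{a_s}\,e^{t-s}S_{s,t}.
\end{equation}
\item There is exactly one invariant probability measure $\mu_*\ne\delta_0$. If $m_*,p_*,a_*$ are the corresponding constants, its density is
\begin{equation}\label{inv}
g_*(x)=\frac{p_*}{a_*-x}e^{-U_*(x)}\uno{0\le x<a_*},\qquad U_*(x)=\int_0^x\frac{f(y)}{a_*-y}dy .
\end{equation}
\end{itemize}

\begin{thm}\label{main1}
There is an absolute constant $C_0\ge1$ and, for each $\eta\in(0,1)$, a number $n_\eta$ with the following property. If $n\ge n_\eta$ and
\begin{equation}\label{window}
C_0n^{-2}\le\lambda\le(1-\eta)n,
\end{equation}
then there is a periodic solution $(\bar\mu_t)_t$ such that:
\begin{itemize}
\item[(i)] the mean of $\bar\mu_t$ takes every value in $[0.7,0.9]$;
\item[(ii)] for every $\mu_0\ne\delta_0$ supported in $[0,0.95]$, there is $s\in\R$ such that $W_1(\mu_t,\bar\mu_{t+s})$ tends to $0$ exponentially fast as $t\to\infty$.
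\end{itemize}
In particular, none of these solutions converges in law.
\end{thm}

\begin{rem}
The initial law may have a smooth density. The rates $(x/x_0)^n$ are also covered: a change of time replaces $\lambda$ by $\lambda x_0^n$.
\end{rem}

\begin{rem}
Let $X^{N,1}$ be one neuron of the network of size $N$. Suppose that its law converges as $t\to\infty$; see Duarte and Ost (2016) for the ergodicity of the finite network. The solutions in (ii) stay supported in $[0,3]$, as the proof shows. The test function $x\wedge3$ then gives $\sup_tW_1(\mathcal L(X^{N,1}_t),\mu_t)\ge0.1$. So ergodicity of the finite networks rules out uniform in time propagation of chaos in the window \eqref{window}.
\end{rem}

The proof of Theorem~\ref{main1} occupies the remainder of the section.

\subsection{A priori estimates for equation \eqref{eq}}

An \emph{edge} of a solution is a characteristic $(z_t)_{t\ge0}$ such that $\mu_0$ is supported in $[0,z_0]$. Then $X_t\le z_t$ for all $t$. We measure the concentration of the solution near its edge by
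$$D=z-m,\qquad H=\E\big[\sqrt{z-X}\big],\qquad \rho=\frac p{f(z)}=\E\big[(X/z)^n\big].$$

\begin{lem}\label{apriori}
Grant Assumption~\ref{hyp}. For any edge $z$:
\begin{itemize}
\item[(i)] $m'=\E[(1-X)f(X)]$, \quad $(1-z)p\le m'\le p$, \quad and \quad $nm'\le\eps-p$;
\item[(ii)] $z'=p-D$, \quad $D'\le zp-D$, \quad and \quad $0\le D\le\sqrt z\,H$;
\item[(iii)] $H'\le\sqrt z\,p-H/2$ \quad and \quad $H'+(n+\frac12)m'\le\eps-H/2$;
\item[(iv)] $\rho'\ge-p$ \quad and \quad $0\le1-\rho\le\sqrt{n/z}\,H$;
\item[(v)] $z$ is bounded, $m\ge\min(\frac14,\E[X_0\wedge\frac12])$, and $\frac14\le\liminf_{t\to\infty}m_t\le\limsup_{t\to\infty}m_t\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Point (i) follows from \eqref{eq} and from the inequality $n(1-x)x^n\le1-x^n$ on $\R_+$. For (ii), note that $D'=\E[Xf(X)]-D$.

Between two spikes, $z-X$ decays like $e^{-t}$. A spike increases $\sqrt{z-X}$ by at most $\sqrt X$. Hence $H'\le\E[\sqrt Xf(X)]-H/2$. Since $\sqrt x\le(1+x)/2$, we have
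$$\E[\sqrt Xf(X)]\le p-m'/2\le\eps-(n+\tfrac12)m',$$
and (iii) follows.

Between two spikes, $(X/z)'=a(z-X)/z^2\ge0$. A spike decreases $(X/z)^n$ by at most $1$. So $\rho'\ge-p$. The rest of (iv) comes from $1-y^n\le\sqrt{n(1-y)}$ on $[0,1]$.

By (i), $nm'\le\eps(1-m^n)$, so $m$ is bounded and $\limsup m\le1$. Then $z$ is bounded, because $(nm+z)'\le\eps+(n+1)m-(nm+z)$. Finally, let $\ell=\E[X\wedge\frac12]\le m$. We have $\E[(m-X)\uno{X<1/2}]\ge0$ and $\PP(X\ge\frac12)\le2\ell$. Therefore, almost everywhere,
$$\ell'\ge p\,\PP(X<\tfrac12)-p/2\ge2p(\tfrac14-\ell).$$
This gives $\ell\ge\min(\frac14,\ell_0)>0$. Hence $p$ is bounded away from $0$, and $\liminf\ell\ge\frac14$.
\end{proof}

We also need two stability estimates, which are proved in the Appendix. The first is crude, but it holds through a burst.

\begin{lem}\label{lip}
If two solutions are supported in $[0,K]$ during $[0,t]$, then
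$$W_1(\mu_t,\tilde\mu_t)\le C_{n,\eps,K,t}\,W_1(\mu_0,\tilde\mu_0).$$
If $K=3$ and $1/n\le\eps\le n^2$, the constant can be taken equal to $\exp(Cn^4(1+t))$.
\end{lem}

The second says that, at low activity, a solution forgets everything except its mean.

\begin{lem}\label{cone}
For each $\beta\in(0,1)$ there are $\gamma>0$ and $C_\beta$, depending only on $\beta$, with the following property. Let $K\le2$ satisfy
$$f'(K)\le\beta\qquad\text{and}\qquad\sup_{0\le x\le K}\big(f(x)+|1-x|f'(x)\big)\le\gamma .$$
If two solutions are supported in $[0,K]$ during $[s,t]$, and have the same mean at the final time $t$, then
$$W_1(\mu_t,\tilde\mu_t)\le C_\beta\,e^{-\gamma(t-s)}W_1(\mu_s,\tilde\mu_s).$$
\end{lem}

\subsection{Existence of a burst}

Set $\sigma=n^{-2}$. Define the critical level $z_c$ by $f'(z_c)=1$, that is, $z_c=(\lambda/n)^{1/(n-1)}$.

\begin{prop}\label{burst}
Let $\eta\in(0,1)$, $\lambda\le(1-\eta)n$ and $z_c\ge1/7$. Let $\mu_0\ne\delta_0$ be supported in $[0,z_0]$, with $z_0=0.96z_c$. If $n$ is large enough, depending only on $\eta$, there is a time $t_2$ with
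$$n\le t_2\le\frac{3n}{\eta f(m_0)}+n$$
such that $z\le1.01$ on $[0,t_2]$, $m\ge1/8$ on $[t_2-1,t_2]$, and
$$\PP\big(X\text{ has no spike in }[t_2,t_2+\sigma]\big)\le10^{-3}.$$
\end{prop}

\begin{proof}
In this proof, $o(1)$ refers to $n\to\infty$ with $\eta$ fixed, and is uniform in $\lambda$ and $\mu_0$.

{\it Step 1.} We show that the edge crosses $z_c$ while the neurons form a cluster. Let $y=n(z/z_c-1)$ and $w=n(m/z_c-1)$. Since $f(z)=z_cn^{-1}(1+y/n)^n$, we have
\begin{equation}\label{fold}
y'=\rho(1+y/n)^n+w-y .
\end{equation}
Let $y_1=\eta/2$, and let $t_1$ be the first time at which $y=y_1$. As $z_c\le e^{-\eta/n}$, before $t_1$ we have
$$z\le1-\frac\eta{3n},\qquad p\le\frac2n,\qquad m'\ge\frac\eta{3n}f(m).$$
So $m$ increases on $[0,t_1]$, and $t_1\le3n/(\eta f(m_0))$. Moreover $z'\le f(z)\le0.98^nz_c/n$ as long as $z\le0.98z_c$. Hence $t_1\ge n$ for large $n$. Lemma~\ref{apriori}(iii) gives $H_{t_1}\le e^{-n/2}+4/n$, and then Lemma~\ref{apriori}(iv) gives $\rho_{t_1}=1-o(1)$.

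At the first time when $y=0$ we have $y'\ge0$, so $w\ge-1$ by \eqref{fold}. Since $w$ increases, $w_{t_1}\ge-1$. Introduce
$$Q=\frac Dp=\frac{y-w}{\rho(1+y/n)^n},\qquad P=\frac{np}z=\rho f'(z).$$
We have obtained
$$Q_{t_1}\le(1+y_1)e^{-y_1}+o(1),\qquad P_{t_1}=e^{y_1}+o(1).$$
Hence there is $\alpha\in(0,10^{-4})$, depending only on $\eta$, such that for large $n$
\begin{equation}\label{start}
Q_{t_1}<1-\alpha,\qquad(1-\alpha)P_{t_1}\ge1+\alpha,\qquad\rho_{t_1}\ge1-\alpha .
\end{equation}

{\it Step 2.} We show that the activity now sustains itself. Define $t_2$ by $\int_{t_1}^{t_2}p_sds=\alpha$. This time is finite because $p$ is bounded away from $0$. On $[t_1,t_2]$, Lemma~\ref{apriori} gives $z\le1+\alpha$ and $\rho\ge1-2\alpha$. We claim that $Q<1-\alpha$ on this interval.

As long as $Q\le1-\alpha$, we have $z'=(1-Q)p\ge\alpha p$, and
$$\frac{P'}P=\frac{\rho'}\rho+(n-1)\frac{z'}z\ge p\Big(\frac{(n-1)\alpha}z-\frac1\rho\Big)>0 .$$
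So the second inequality of \eqref{start} persists. Next, $p'/p\ge P(1-Q-z/(n\rho))$ and $D'\le zp-D$, whence
$$Q'\le z-Q-QP\Big(1-Q-\frac z{n\rho}\Big).$$
Since $n\eps\ge1$, we also have $z-1\le z^{n-1}/(n-1)\le f'(z)/(n-1)\le CP/n$. At a first time when $Q=1-\alpha$, we would therefore get, for large $n$,
$$Q'\le\alpha-(1-\alpha)P(\alpha-C/n)\le\alpha-(1+\alpha)(\alpha-C/n)<0 .$$
This is impossible, and the claim is proved. It follows that $z_{t_2}\ge z_c+\alpha^2$. Also $p=Pz/n\ge1/(7n)$ on $[t_1,t_2]$, so $t_2-t_1\le n$.

The lower bound on $m$ follows from three facts: $m_{t_1}\ge z_c(1-1/n)$, $m'\le2/n$ before $t_1$, and $m'\ge-\alpha p$ on $[t_1,t_2]$.

{\it Step 3.} At time $t_2$,
$$1-2\alpha\le\rho\le\PP(X\ge z-\alpha^2/2)+o(1).$$
So $X_{t_2}\ge z_c+\alpha^2/2$ with probability at least $1-3\alpha$. During $[t_2,t_2+\sigma]$, such a neuron stays above $e^{-\sigma}(z_c+\alpha^2/2)\ge z_c(1+\alpha^2/4)$ until it spikes. Its rate is then at least $(1+\alpha^2/4)^n/(7n)$, so it spikes in this interval with probability $1-o(1)$. The probability of no spike is thus at most $4\alpha$.
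\end{proof}

\subsection{Collapse of the activity after a burst}

After a burst, the law is close to the uniform law on $[0,1]$. This situation is critical: when a proportion $u$ of the neurons spike near the level $1$, they push another proportion $u$ up to that level. The next result shows that the gap junctions stop this chain reaction once $\lambda n^2$ is large.

\begin{prop}\label{collapse}
There is an absolute constant $C_0\ge1$ such that the following holds for large $n$ and $\lambda\ge C_0n^{-2}$. Suppose that $z_0\le1.01$, and that the probability of no spike in $[0,\sigma]$ is at most $10^{-3}$. Then $z\le3$ on $[0,10]$, and $z_{10}\le0.7$.
\end{prop}

\begin{proof}
Let $B_t=\int_0^tp_sds$ be the expected number of spikes in $[0,t]$. Let $R_t$ be the expected number of those that are followed by another spike in $[0,t]$. Then
$$R_t=\int_0^t(1-S_{s,t})\,dB_s,\qquad B_t\le1+R_t,\qquad B_\sigma\ge0.999 .$$
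We work on $[0,\tau]$, where $\tau=10\wedge\inf\{t:R_t\ge10^{-3}\}$. On this interval, $B\le1.001$ and $m\le z\le z_0+B\le3$.

For $s\le t\le\sigma\wedge\tau$ we have $x_{s,t}\le B_t-B_s+3\sigma$. If $\tau\ge\sigma$, it follows that, for large $n$,
$$m_\sigma\le3\cdot10^{-3}+\int_0^\sigma(B_\sigma-B_s+3\sigma)\,dB_s\le0.51 .$$
Since $m'\le p$ and $B_\tau-B_\sigma\le0.002$, we then have $m\le0.6$ on $[\sigma,\tau]$.

Put $h_t=1-e^{-(t-\sigma)_+}$. We claim that, if $B_s\le0.2$ and $s\le t\le\tau$,
\begin{equation}\label{barrier}
x_{s,t}\le1+R_t-B_s+3\sigma-0.1h_t .
\end{equation}
Such an $s$ is smaller than $\sigma$, and the case $t\le\sigma$ was treated above. For $t\ge\sigma$, variation of constants gives
\begin{align*}
x_{s,t}&\le(1-h_t)(B_\sigma-B_s+3\sigma)+(B_t-B_\sigma)+0.6h_t\\
&\le B_t-B_s+3\sigma-(B_\sigma-B_s-0.6)h_t,
\end{align*}
which proves \eqref{barrier}. The characteristics with $B_s>0.2$ lie below the one with $B_s=0.2$, hence below $0.81$. They contribute at most $11\eps\cdot0.81^n\le1/n$ to $R_t$.

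Now set
$$I_t=\eps\int_0^t\exp\big(nR_u+3n\sigma-0.1nh_u\big)du .$$
Since $x^n\le e^{n(x-1)}$, inequality \eqref{barrier} gives $1-S_{s,t}\le\min(1,I_te^{-nB_s})$ when $B_s\le0.2$. Therefore
$$R_t\le\frac1n+\int_0^\infty\min(1,I_te^{-nb})\,db\le\frac{2+\ln(1+I_t)}n .$$
Inserting this bound in the definition of $I$ yields $I_t'\le C\eps(1+I_t)e^{-0.1nh_t}$. As $h_t\ge(t-\sigma)_+/11$ on $[0,10]$, we get $\ln(1+I_\tau)\le C\eps/n$. Hence
$$R_\tau\le\frac2n+\frac C{\lambda n^2}.$$
This is less than $10^{-3}$ if $C_0$ and $n$ are large, so $\tau=10$. Finally, variation of constants on $[\sigma,10]$ gives $z_{10}\le3e^{-9}+0.002+0.6\le0.7$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Under \eqref{window}, we have $1/n\le\eps\le n^2$. As $n\to\infty$, $z_c$ tends to $1$, and $f$ and $f'$ tend to $0$ on $[0,0.95]$. These limits are uniform in $\lambda$. All the inequalities below hold for $n\ge n_\eta$.

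{\it Step 1. The return map.} Let $\Sigma$ be the set of probability measures on $[0,0.95]$ with mean $0.9$. It is compact for $W_1$.

Let $\mu_0\ne\delta_0$ be supported in $[0,0.95]\subset[0,0.96z_c]$. We apply Proposition~\ref{burst}, and then Proposition~\ref{collapse} from time $t_2$. With $t_3=t_2+10$, we get $z\le3$ on $[0,t_3]$ and $z_{t_3}\le0.7$. After $t_3$, and as long as $z\le0.95$,
\begin{equation}\label{slow}
m'\ge0.05f(m),\qquad z'\le f(z),\qquad D'\le f(0.95)-D .
\end{equation}
So $z$ stays below $0.75$ during a time at least $0.05/f(0.75)\ge2\cdot0.8^{-n}$. From then on, $D\le0.01$ as long as $z\le0.95$. Consequently $m$ increases until it reaches $0.9$, at a time $T=T(\mu_0)\ge2\cdot0.8^{-n}$, and $z\le0.91$ on $[t_3,T]$. We set $\Pi(\mu_0)=\mu_T\in\Sigma$.

If $\mu_0\in\Sigma$, we know more. The bound on $t_2$ gives $t_3\le T_0:=0.85^{-n}$. Lemma~\ref{apriori}(v) gives $m\ge1/4$ at all times. By \eqref{slow}, $m'\ge5^{-n}$ on $[T_0,T]$. Hence
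$$0.8^{-n}\le T-T_0\le5^n .$$

{\it Step 2. Contraction.} Take $\mu_0,\tilde\mu_0\in\Sigma$, with return times $T\le\tilde T$. Put $h=\tilde T-T$, $L=T-T_0$ and $d=W_1(\mu_{T_0},\tilde\mu_{T_0})$. By Lemma~\ref{lip},
\begin{equation}\label{expand}
d\le\exp(Cn^4\,0.85^{-n})\,W_1(\mu_0,\tilde\mu_0).
\end{equation}
Let $\gamma$ be given by Lemma~\ref{cone} for $\beta=1/2$. That lemma applies with $K=0.95$.

Couple the two solutions optimally at time $T_0$, and drive them by the same Poisson measure. On $[T_0,T]$,
$$\frac d{dt}\E|X-\tilde X|\le-\E|X-\tilde X|+|m-\tilde m|+2\E|f(X)-f(\tilde X)|\le2f'(0.95)\,\E|X-\tilde X| .$$
Since $2f'(0.95)\le\gamma/2$, we obtain $0.9-\tilde m_T\le e^{\gamma L/2}d$. As $\tilde m'\ge5^{-n}$ on $[T,\tilde T]$, this gives
\begin{equation}\label{shift}
h\le5^ne^{\gamma L/2}d .
\end{equation}
On $[T_0,\tilde T]$, the map $t\mapsto\tilde\mu_t$ is Lipschitz for $W_1$ with constant $1+2f(0.95)\le2$. Thus $W_1(\mu_{T_0},\tilde\mu_{T_0+h})\le d+2h$.

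The solutions $\mu_t$ and $\tilde\mu_{t+h}$ have the same mean at $t=T$. Lemma~\ref{cone}, \eqref{expand} and \eqref{shift} give
\begin{align*}
W_1(\Pi\mu_0,\Pi\tilde\mu_0)&\le Ce^{-\gamma L}(d+2h)\\
&\le C5^n\exp\Big(Cn^4\,0.85^{-n}-\frac\gamma2\,0.8^{-n}\Big)W_1(\mu_0,\tilde\mu_0)\le\frac12W_1(\mu_0,\tilde\mu_0).
\end{align*}

{\it Step 3. Conclusion.} The map $\Pi$ has a fixed point $\bar\mu_0\in\Sigma$. The solution started from it is periodic, with period $\bar T=T(\bar\mu_0)$. It satisfies (i) by Step 1.

Let $\mu_0$ be as in (ii). Define $\tau_0=0$ and $\tau_{k+1}=\tau_k+T(\mu_{\tau_k})$. Then $\mu_{\tau_k}\in\Sigma$ for $k\ge1$, and $W_1(\mu_{\tau_k},\bar\mu_0)=O(2^{-k})$. By \eqref{expand}, \eqref{shift} and $L\le5^n$, the function $T$ is bounded and Lipschitz on $\Sigma$. Hence $k\bar T-\tau_k=s+O(2^{-k})$ for some $s\in\R$.

For $t\in[\tau_k,\tau_{k+1}]$, Lemma~\ref{lip} gives $W_1(\mu_t,\bar\mu_{t-\tau_k})=O(2^{-k})$. Since $t\mapsto\bar\mu_t$ is periodic and Lipschitz, (ii) follows. \qed

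\section{Convergence to equilibrium}\label{secconv}

We now turn to the values of $\lambda$ on either side of the window \eqref{window}.

\begin{thm}\label{main2}
Grant Assumption~\ref{hyp}. There are absolute constants $c_0>0$ and $n_0$ and, for each $\eta>0$, a number $\lambda_\eta$ such that $W_1(\mu_t,\mu_*)\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda\ge\max\big((1+\eta)n,\lambda_\eta\big)$;
\item[(ii)] $\lambda\le c_06^{-n}$;
\item[(iii)] $\lambda\le c_0n^{-2}$, $n\ge n_0$, and $\mu_0$ is supported in $[0,0.1]$.
\end{itemize}
In cases (ii) and (iii), the convergence is exponentially fast in total variation.
\end{thm}

\begin{rem}
Fix $\eta\in(0,1)$, let $n$ be large, and let $\mu_0\ne\delta_0$ be supported in $[0,0.1]$. Together, Theorems~\ref{main1} and~\ref{main2} give the following picture.
\begin{center}
\begin{tabular}{c|c|c}
$0<\lambda\le c_0n^{-2}$&$C_0n^{-2}\le\lambda\le(1-\eta)n$&$\lambda\ge(1+\eta)n$\\\hline
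convergence to $\mu_*$&convergence to a limit cycle&convergence to $\mu_*$
\end{tabular}
\end{center}
\end{rem}

\subsection{Strong gap junctions}

\begin{proof}[Proof of Theorem~\ref{main2}(i)]
Put $b=n\eps$ and $b_0=1/(1+\eta)$, so that $b\le b_0<1$. In this proof, $o(1)$ refers to $\eps\to0$ with $\eta$ fixed, and is uniform in $n$ and $\mu_0$.

Fix an edge $z$. Let $\Omega$ be the set of limit points of $(\mu_t,z_t)$ as $t\to\infty$. The trajectory is relatively compact by Lemma~\ref{apriori}(v), and the dynamics is continuous by Lemma~\ref{lip}. So $\Omega$ is compact, and each of its points lies on an \emph{entire solution}, that is, a trajectory defined for all $t\in\R$ and contained in $\Omega$. On $\Omega$ we have $1/4\le m\le1$. Set
$$y=n(z-1),\qquad\bar m=\max_\Omega m,\qquad u=n(\bar m-1)+b .$$
Note that $y'=np+n(m-1)-y$.

{\it Step 1.} We prove that $u\le o(1)$. We may assume that $u\ge0$. Take an entire solution with $m_0=\bar m$. By Lemma~\ref{apriori}(iii), the bounded function $A=H-(n+\frac12)(\bar m-m)$ satisfies $A'\le\eps-A/2$ on $\R$. Hence $A\le2\eps$.

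Fix $L\ge1$. Since $m'\le\eps/n$, we have $\bar m-m\le\eps L/n$ on $[-L,0]$. So $H\le C_L\eps$ on this interval. For small $\eps$, the bound $D\le\sqrt z\,H\le(1+D)H$ and Lemma~\ref{apriori}(iv) then give
$$y\le nD\le C_L,\qquad1-\rho\le C_L\sqrt n\,\eps\le C_L\sqrt\eps .$$
Consequently, on $[-L,0]$,
\begin{equation}\label{tangent}
p/\eps=\rho z^n\ge1+y-o(1).
\end{equation}
As $m$ is maximal at time $0$, Lemma~\ref{apriori}(i) gives $p_0\le\eps$. Hence $y_0\le o(1)$ by \eqref{tangent}.

On $[-L,0]$ we also have $n(m-1)\ge u-b-o(1)$. With \eqref{tangent} and $z\ge m$, this gives
$$y'\ge u-(1-b)y-o(1),\qquad y_{-L}\ge-1-o(1).$$
Integrating, we find $y_0\ge u/2-e^{-(1-b_0)L}-o(1)$. Thus $u\le2e^{-(1-b_0)L}+o(1)$. Since $L$ is arbitrary, the claim follows.

{\it Step 2.} Choose $y_+\in(0,1]$ such that $\beta:=b_0e^{y_+}<1$. We prove that $y\le y_+$ on $\Omega$ when $\eps$ is small. Along an entire solution, at any time when $y=y_+$,
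$$y'\le b(e^{y_+}-1)+u-y_+\le-(1-\beta)y_++o(1)<0 .$$
So if $y>y_+$ at some time, then $y>y_+$ at all earlier times. On this half-line, Lemma~\ref{apriori}(iv) gives
$$p\ge\eps(1+y_+)(1-\sqrt nH).$$
By Lemma~\ref{apriori}(i) and (iii), the averages of $p$ and $H$ over long intervals are asymptotically at most $\eps$ and $2\eps$. We obtain $1\ge(1+y_+)(1-2\sqrt\eps)$, which is false for small $\eps$.

{\it Step 3.} The measures in $\Omega$ are thus supported in $[0,K]$, with $K=1+y_+/n$. We have $f'(K)\le\beta$, and $f+|1-x|f'\le2e\eps$ on $[0,K]$. So Lemma~\ref{cone} applies to any two entire solutions when $\eps$ is small. Letting $s\to-\infty$, we see that two measures in $\Omega$ with the same mean are equal. By compactness, the measure is a continuous function of its mean on $\Omega$.

Hence there is a continuous function $v$ such that $m'=v(m)$ along entire solutions. If $m_s=m_t$, then
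$$\int_s^t(m')^2=\int_{m_s}^{m_t}v=0 .$$
It follows that $m$ is monotone. Each entire solution therefore converges as $t\to\pm\infty$. Both limits are invariant and have mean at least $1/4$, so both equal $\mu_*$. Thus $m$ is constant, and $\mu_*$ is the only measure in $\Omega$.
\end{proof}

\subsection{Weak gap junctions}

Let $F_t(x)=\mu_t([0,x])$. A neuron can only pass below a characteristic $(x_t)_t$ by spiking, so $F_t(x_t)$ grows at rate at most $p_t$. Hence
\begin{equation}\label{G}
G_t:=x_t-F_t(x_t)\qquad\text{satisfies}\qquad G_t'\ge m_t-x_t .
\end{equation}
For a characteristic born at $0$ at a positive time, $G$ starts from $0$.

\begin{prop}\label{trap}
There is an absolute constant $c_0\in(0,1/100]$ with the following property. Let $n\ge2$ and $\lambda\le c_0n^{-2}$. Suppose that, at some time $t$,
\begin{equation}\label{dom}
F_t(x)\le x+\frac1{4n}\qquad\text{for all }x\ge0 .
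\end{equation}
Then the solution converges to $\mu_*$ exponentially fast in total variation.
\end{prop}

\begin{proof}
We may assume that \eqref{dom} holds at time $0$. Recall that $\eps\ge100n^2$. The constants $C$ below do not depend on $c_0$.

{\it Step 1. Lower bound on the activity.} If $F_t(x)\le x+1/(2n)$ for all $x$, then
\begin{equation}\label{low}
p_t\ge\eps\int_0^1\Big(u-\frac1{2n}\Big)_+^ndu\ge\frac\eps{4n}.
\end{equation}
As long as $p\ge\eps/(5n)$, the characteristics move upwards in $[0,2]$ at speed at least $\eps/(6n)$. So they spend a time at most $6n/\eps\le1/(4n)$ in $[0,1]$. By \eqref{G} and \eqref{dom}, we then have $F_t(x)\le x+1/(2n)$ on $[0,1]$, and hence everywhere. Since $p$ is continuous, \eqref{low} holds for all $t\ge0$.

The same bound holds for $p_*$. Indeed, by Lemma~\ref{apriori}(i) and \eqref{inv}, the probability density
$$q=fg_*/p_*=U_*'e^{-U_*}\mathbf 1_{[0,a_*)}$$
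has mean $1$. Since $U_*(x)\ge\eps x^{n+1}/((n+1)a_*)$, we get
$$1=\int_0^{a_*}e^{-U_*(x)}dx\le\Big(\frac{(n+1)a_*}\eps\Big)^{1/(n+1)}.$$
As $m_*\le1$, this gives $p_*\ge\eps/(n+1)-1\ge\eps/(4n)$.

{\it Step 2. Upper bounds.} Fix a large $t$, and define $U$ on $[0,x_{0,t})$ by $U(x_{s,t})=-\ln S_{s,t}$. Let $(x_u)_u$ be the characteristic that ends at $x$ at time $t$, and let $\theta\in[0,1]$. The characteristic that ends at $\theta x$ is born later. At time $u$ it equals $x_u-(1-\theta)xe^{t-u}$, which is at most $\theta x_u$ because $x_u\le xe^{t-u}$. Therefore
\begin{equation}\label{scale}
U(\theta x)\le\theta^nU(x).
\end{equation}

Let $\bar x=1+1/n$. The characteristics in $[0,\bar x]$ were born at times $s\ge t-1$. For such $s$ we have $m_s\le2$, so $p_s/a_s\ge1-1/(8n)$. By \eqref{dens} and \eqref{scale},
$$1\ge\Big(1-\frac1{8n}\Big)\int_0^{\bar x}\big(1-U(\bar x)(x/\bar x)^n\big)dx=\Big(1-\frac1{8n}\Big)\Big(1+\frac{1-U(\bar x)}n\Big).$$
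This forces $U(\bar x)\ge1/2$. By \eqref{scale} again, $U(x)\ge x^n/6$ for $x\ge\bar x$.

A characteristic spends a time at most $1$ below the level $1$, and a time at most $U/\eps\le U/2$ above it. So \eqref{dens} gives
$$g_t(x)\le e^{1-U(x)/2}\le Ce^{-x^n/12}.$$
The neurons that have never spiked have bounded potentials, and their mass is at most $e^{-\eps(t-1)}$. We also have $\int_0^\infty(x^n+x^{2n})e^{-x^n/12}dx\le C/n$. This step only used \eqref{low}, so it applies to the stationary solution as well. We conclude that, for all large $t$,
\begin{equation}\label{up}
a_t\le C\eps/n,\qquad g_*(x)\le Ce^{-x^n/12},\qquad q(x)\le Cnx^ne^{-x^n/12}.
\end{equation}

{\it Step 3. The equation for the difference.} In the sense of distributions on $\R$,
$$\partial_t\mu+\partial_x\big((a-x)\mu\big)=-f\mu+p\,\delta_0 .$$
We subtract the stationary equation multiplied by $p/p_*$. For $\nu=\mu-\mu_*$, this gives
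\begin{equation}\label{diff}
\partial_t\nu+\partial_x\big((a-x)\nu\big)=-f\nu+(p-p_*)q-\partial_x(\chi g_*),
\end{equation}
where $\chi=m-m_*+(p/p_*-1)(x-m_*)$.

On $(0,a_*)$ we have $g_*'=g_*(1-f)/(a_*-x)$. So $g_*$ is unimodal, with its mode in $[0,1]$. By \eqref{up}, its variation on $[0,1]$, including the jump at $0$, is at most $C$. An integration by parts on $[1,\infty)$ and \eqref{up} then give
$$\int(1+x)(2+x^n)\,|dg_*|\le C .$$
Moreover $|p/p_*-1|\le4n|\nu|(x^n)$ and $|m-m_*|\le|\nu|(1+x^n)$. Hence
\begin{equation}\label{pert}
|\partial_x(\chi g_*)|(2+x^n)\le Cn\,|\nu|(1+x^n).
\end{equation}

{\it Step 4. A Lyapunov function.} Let $\kappa\in(0,1/12]$ be a constant to be fixed. Set $x_1=(\kappa/n)^{1/n}$ and
$$V(x)=1+12\kappa(x_1-x)_++\frac{\kappa^2}nx^n,\qquad\text{so that}\qquad1\le V\le2+x^n .$$
By \eqref{up}, $\int(x_1-x)_+q\le C\kappa/n^2$ and $\int x^nq\le C$. Thus $\int Vq\le1+C\kappa^2/n$. Since $\nu$ has total mass zero, $p-p_*=(\eps/n)\,\nu(nx^n-\kappa)$.

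We solve \eqref{diff} along the characteristics and take absolute values. With \eqref{pert}, this gives, in the sense of distributions in time,
$$\frac d{dt}|\nu|(V)\le\frac\eps n\,|\nu|(\Lambda),$$
where
$$\Lambda=\frac n\eps(a-x)V'-nx^nV+|nx^n-\kappa|\int Vq+C\frac{n^2}\eps(1+x^n).$$
For large $t$, we have $a-x\ge\eps/(6n)$ on $[0,1]$ and $a\le C\eps/n$. If $c_0\le\kappa^2$, we obtain
$$\Lambda\le\big[-2\kappa\uno{x<x_1}-nx^n+|nx^n-\kappa|\big]+\kappa^2\big[C(1+x^n)-x^{2n}\big].$$
The first bracket is at most $-\kappa$. The second is at most $C_1-V$, for an absolute constant $C_1$. We choose $\kappa\le1/C_1$, and then $c_0=\min(\kappa^2,1/100)$. Then $\Lambda\le-\kappa^2V$, so $|\nu_t|(V)$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(ii) and (iii)]
The supports are bounded, so convergence in total variation implies convergence for $W_1$. It is enough to check \eqref{dom} at some time.

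In case (ii), Lemma~\ref{apriori}(v) gives $m\ge1/5$ for large $t$. Then $p\ge\eps5^{-n}\ge100\cdot1.2^n\ge4n+1$. So the characteristics cross $[0,1]$ in a time at most $1/(4n)$, and \eqref{dom} follows from \eqref{G}.

In case (iii), we may assume that $\lambda\ge c_06^{-n}$. For large $n$ we then have $z_c\ge1/7$, so $0.1\le0.96z_c$. Let $t_2$ be given by Proposition~\ref{burst} with $\eta=1/2$. Consider a characteristic that lies in $[0,1)$ at time $t_2+\sigma$.

Suppose first that it already exists at time $t_2$. Since $\int_{t_2}^{t_2+\sigma}p_sds\ge0.999$, its position $x$ at that time satisfies $e^{-\sigma}(x+0.999)<1$. So $x\le0.01$. As $m\ge1/8$ on $[t_2-1,t_2]$, the characteristic was born in this interval and has stayed below $m$. By \eqref{G}, $G_{t_2}\ge0$. If it is born after $t_2$, then $G=0$ at its birth.

In both cases the characteristic stays below $e^\sigma\le2$ until $t_2+\sigma$. Hence $G_{t_2+\sigma}\ge-2\sigma\ge-1/(4n)$, and \eqref{dom} holds at time $t_2+\sigma$.
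\end{proof}

\section{Appendix}

In both proofs, the solutions $X$ and $\tilde X$ start from a coupling that is optimal for $W_1$, and are driven by the same Poisson measure.

\subsection{Proof of Lemma~\ref{lip}}

Let $\psi(x)=x+x^n$ and $d=\E|\psi(X)-\psi(\tilde X)|$. Then
$$W_1(\mu_t,\tilde\mu_t)\le d_t,\qquad d_0\le\psi'(K)W_1(\mu_0,\tilde\mu_0),\qquad|a-\tilde a|\le(1+\eps)d .$$
When the two potentials are $x\ge y$, the jumps contribute
$$(f(x)-f(y))\psi(y)-f(x)(\psi(x)-\psi(y))\le y(f(x)-f(y))\le K\eps(\psi(x)-\psi(y)).$$
Since $x\psi'(x)$ is increasing, the drift contributes at most
$$a|\psi'(X)-\psi'(\tilde X)|+|a-\tilde a|\psi'(\tilde X).$$
We have $0\le\psi''\le n^2\psi'$ and $\E[\psi'(\tilde X)]\le1+n+n\tilde p/\eps$. Hence
$$d'\le\big[K\eps+n^2(K+p)+(1+\eps)(1+n+n\tilde p/\eps)\big]d .$$
By Lemma~\ref{apriori}(i), the integrals of $p$ and $\tilde p$ over $[0,t]$ are at most $nK+\eps t$. Gr\"onwall's lemma gives both assertions. \qed

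\subsection{Proof of Lemma~\ref{cone}}

Let $\varphi(u)=\int_0^u\min(1,\ell/v)dv$. We fix $\ell\in(0,1)$ so small that $\beta(1+\varphi(2))\le(1+\beta)/2$. For $u\in[0,2]$,
\begin{equation}\label{equiv}
\ell u/2\le u\wedge\ell=u\varphi'(u)\le\varphi(u)\le u .
\end{equation}
Set $\theta=(1-\beta)\ell/8$ and $\gamma=\min(\beta\ell,\ell\theta^2/2)$. Define
$$\Delta=\E\big[\varphi(|X-\tilde X|)\big],\qquad J=\E\big[|X-\tilde X|\wedge\ell\big],\qquad M=|m-\tilde m| .$$

The assumptions on $K$ give $|f(x)-f(y)|\le\beta(|x-y|\wedge\ell)$ on $[0,K]$. So the drift contributes at most $-J+M+\beta J$ to $\Delta'$. Common spikes do not increase $\Delta$. Spikes of a single process occur at mean rate at most $\beta J$, and each costs at most $\varphi(2)$. Therefore
$$\Delta'\le-\frac{1-\beta}2J+M\le-2\theta\Delta+M .$$
The function $(1-x)f(x)$ is $\gamma$-Lipschitz on $[0,K]$. By Lemma~\ref{apriori}(i) and \eqref{equiv},
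$$|M'|\le(2\gamma/\ell)\Delta\le\theta^2\Delta .$$
These two inequalities give $(M-\theta\Delta)'\ge-\theta(M-\theta\Delta)$. So $r\mapsto e^{\theta r}(M_r-\theta\Delta_r)$ is non-decreasing. It is non-positive at $r=t$, because $M_t=0$. Hence $M\le\theta\Delta$ on the whole of $[s,t]$, and $\Delta'\le-\theta\Delta$ there. Since $\gamma\le\theta$, the lemma follows from \eqref{equiv}, with $C_\beta=2/\ell$. \qed

\end{document}
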